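\documentclass[reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb, amsmath, amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\ud}{\mathrm{d}}

\begin{document}

\title{Spherical maximal estimates, one dimension at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Hickman--Jan\v{c}ar estimate for maximal averages over thin spherical annuli, using little more than H\"older's inequality and Fubini's theorem. At the critical exponent, the argument yields the optimal power of the logarithm.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Maximal averages over spheres and annuli}
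Let $n \geq 2$ and $p_n := \frac{n}{n-1}$. For $f \in C_c(\R^n)$, write $Mf(x)$ for the supremum of the means of $|f|$ over all spheres centred at $x$. Stein \cite{Stein1976} showed for $n \geq 3$, and Bourgain \cite{Bourgain1986} for $n = 2$, that $M$ is bounded on $L^p(\R^n)$ precisely when $p > p_n$.

This note concerns the version of $M$ in which the spheres are thickened and have radius comparable to $1$. For $0 < \delta < 1/2$ and $f \in L^1_{\mathrm{loc}}(\R^n)$, set
\begin{gather*}
 C^{\delta}(x,r) := \big\{y \in \R^n : \big||y-x| - r\big| < \delta\big\}, \\
 M^{\delta}f(x) := \sup_{1 \leq r \leq 2} \frac{1}{|C^{\delta}(x,r)|} \int_{C^{\delta}(x,r)} |f|.
\end{gather*}
Hickman and Jan\v{c}ar found a proof of the following bound which avoids the Fourier transform.

\begin{theorem}[{\cite[Theorem 1.2]{HJ}}]\label{thm: HJ}
If $n \geq 2$ and $p \geq p_n$, then there is a constant $C_{n,p}$ such that
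\begin{equation*}
 \|M^{\delta}f\|_{L^p(\R^n)} \leq C_{n,p} (\log \delta^{-1})^{p_n/p} \|f\|_{L^p(\R^n)}
\end{equation*}
for every $0 < \delta < 1/2$ and $f \in L^1_{\mathrm{loc}}(\R^n)$.
\end{theorem}

\subsection{A shorter geometric argument}
Our purpose is to give a simpler proof of Theorem~\ref{thm: HJ}. It also divides the exponent of the logarithm by $n$.

\begin{theorem}\label{thm: main}
If $n \geq 2$, then there is a constant $C_n$ such that
\begin{equation*}
 \|M^{\delta}f\|_{L^p(\R^n)} \leq C_n (\log \delta^{-1})^{p_n/(np)} \|f\|_{L^p(\R^n)}
\end{equation*}
for every $p_n \leq p \leq \infty$, $0 < \delta < 1/2$ and $f \in L^1_{\mathrm{loc}}(\R^n)$.
\end{theorem}

Since $\log \delta^{-1} > \log 2$, this contains Theorem~\ref{thm: HJ}. For $p = p_n$ the resulting power $1/n$ cannot be lowered (Remark~\ref{rmk: sharp}). For $p > p_n$ the theorems of Stein and Bourgain show that no logarithm is needed; like \cite{HJ}, we do not recover this. The contribution here is the proof, which is given in full in \S\ref{sec: proof}.

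\subsection{Comparison with earlier arguments}
We know of two earlier routes to Theorem~\ref{thm: HJ}. The classical one decomposes the operator into dyadic frequency pieces. Each piece is bounded on $L^2$ using the decay of the Fourier transform of surface measure, Plancherel's theorem and a Sobolev embedding in $r$, and near $L^1$ using a kernel estimate. One then interpolates and sums. See \cite[\S 6.5]{Grafakos} for these estimates, and \cite{GH} for a recent account of the $L^2$ theory.

The geometric route of \cite{HJ} discretises, dualises and pigeonholes the problem. It then sorts $n$-tuples of spheres by $2n-3$ dyadic distances and angles, estimates the volume of each $n$-fold intersection, and counts the tuples in each class. A further induction treats the degenerate tuples. The proof below replaces all of this by one application of H\"older's inequality and the recursion \eqref{eq: recursion}. It uses no dyadic decomposition, interpolation theorem or case analysis.

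Several ingredients are borrowed. The essential idea of removing the equators and confining the centres to a hyperplane is that of \cite{HJ}; related slicing arguments appear in \cite{Zahl, HZ}. Subtracting the equations of two spheres is a classical device, used for the same purpose in \cite[Lemma 3.4]{HJ}. Our H\"older step is an instance of Schur's test. Lemma~\ref{lem: slabs} is a Kakeya-type bound for hyperplanes, a subject treated Fourier analytically in \cite{OS1982}, and the first step of its recursion is C\'ordoba's computation \cite{Cordoba1977}. The recursion as a whole does the work of the base-times-height formula in \cite{HJ}. Other inductions on dimension for Kakeya problems involving planes can be found in \cite{Bourgain1991, Oberlin}.

\subsection{Notational conventions}
Throughout, $d := n-1$ and $L := \log \delta^{-1}$; note that $L \gtrsim 1$. Here $X \lesssim Y$ and $Y \gtrsim X$ mean $X \leq CY$ with $C$ depending only on $n$, and $X \sim Y$ means that $X \lesssim Y \lesssim X$. We write $|\cdot|$ for Lebesgue measure on $\R^n$ or $\R^d$, and $\cH^k$ for $k$-dimensional Lebesgue measure on an affine $k$-plane, so that $\cH^0$ is counting measure.

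\section{Summary of the proof}

\subsection{Looking at a single annulus}
Choose one annulus for each centre in $\R^d \times \{0\}$, and let $N(y)$ measure how many of them contain $y$. Weighting H\"older's inequality by $1 + N$ compensates for their overlap. The $L^{p_n}$ bound then reduces to a statement about one annulus at a time: away from its equator, $N^d$ has mean $O(L)$.

On a fixed annulus, the other annuli cut out vertical slabs. Hence $N$ is dominated there by the multiplicity function $K$ of a family of slabs in $\R^d$. Since the equator has been removed, we may project vertically, and it remains to bound $\int K^d$.

\subsection{One dimension for each factor}
Rather than expand all the factors of $K^d$ at once, we expand only one. This restricts the integral of $K^{d-1}$ to a slab, which is a thin stack of hyperplanes. Both the exponent and the dimension have dropped by one, so the step can be repeated. Passing from dimension $k$ to $k-1$ costs the integral of $|z|^{-1}$, truncated at height $\delta^{-1}$, over a ball in $\R^k$. This is bounded unless $k = 1$, when it gives the only logarithm in the proof.

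\section{Proof of Theorem~\ref{thm: main}}\label{sec: proof}

\subsection{Initial reductions}
We may assume that $f \geq 0$ and $f \in L^p(\R^n)$. The case $p = \infty$ is trivial, and for $p_n \leq p < \infty$ Jensen's inequality gives $(M^{\delta}f)^p \leq (M^{\delta}(f^{p/p_n}))^{p_n}$. So we fix $p = p_n$ from now on, and must show that $\int (M^{\delta}f)^p \lesssim L^{1/d} \int f^p$.

For $1 \leq r \leq 2$, every $y \in C^{\delta}(x,r)$ satisfies
\begin{equation}\label{eq: annulus}
 \tfrac12 < |y-x| < 3 \qquad \textrm{and} \qquad \big||y-x|^2 - r^2\big| < 5\delta.
\end{equation}
In particular, $|y_i - x_i| > \frac{1}{2n}$ for some $i$. As $|C^{\delta}(x,r)| \sim \delta$ and the coordinates play symmetric roles, we may replace $M^{\delta}$ by
\begin{equation*}
 M^{\delta,\star}f(x) := \sup_{1 \leq r \leq 2} \frac{1}{\delta}\int_{C^{\delta,\star}(x,r)} f,
\end{equation*}
where $C^{\delta,\star}(x,r) := \{y \in C^{\delta}(x,r) : |y_n - x_n| > \frac{1}{2n}\}$. It then suffices to prove
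\begin{equation}\label{eq: sliced}
 \int_{\R^d} \big(M^{\delta,\star}f(v,0)\big)^p \,\ud v \lesssim L^{1/d} \int_{\{|y_n| < 3\}} f(y)^p \,\ud y,
\end{equation}
since we can apply this to $f(\,\cdot + ae_n)$ and integrate over $a \in \R$.

\subsection{Multiplicity formulation}
Given a Borel function $r \colon \R^d \to [1,2]$, define
\begin{equation*}
 A_v := C^{\delta,\star}\big((v,0), r(v)\big) \qquad \textrm{and} \qquad N(y) := \delta^{-1}\big|\{v \in \R^d : y \in A_v\}\big|.
\end{equation*}
By \eqref{eq: annulus}, the function $N$ is finite and vanishes for $|y_n| \geq 3$.

\begin{proposition}\label{prop: multiplicity}
Uniformly in the function $r$ and in $v \in \R^d$, we have
\begin{equation*}
 \frac{1}{\delta}\int_{A_v} (1+N)^d \lesssim L.
\end{equation*}
\end{proposition}

\begin{proof}[Proof (of Theorem~\ref{thm: main}, assuming Proposition~\ref{prop: multiplicity})]
The integral defining $M^{\delta,\star}f(v,0)$ is jointly continuous in the centre and the radius. The least maximising radius $r(v)$ is therefore lower semicontinuous, and so Borel. We make this choice of $r$, and apply H\"older's inequality with the conjugate exponents $p$ and $n$. Since $n/p = d$,
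\begin{equation*}
 \big(M^{\delta,\star}f(v,0)\big)^p = \Big(\frac{1}{\delta}\int_{A_v} f\Big)^p \leq \Big(\frac{1}{\delta}\int_{A_v} (1+N)^d\Big)^{1/d} \, \frac{1}{\delta}\int_{A_v} \frac{f^p}{1+N}.
\end{equation*}
Proposition~\ref{prop: multiplicity} and Fubini's theorem now give
\begin{equation*}
 \int_{\R^d} \big(M^{\delta,\star}f(v,0)\big)^p \,\ud v \lesssim L^{1/d} \int_{\R^n} f^p \, \frac{N}{1+N} \leq L^{1/d} \int_{\{|y_n| < 3\}} f^p,
\end{equation*}
which is \eqref{eq: sliced}.
\end{proof}

\subsection{The main estimate}
Let $B := \{u \in \R^d : |u| < 6\}$. Given a Borel function $c \colon B \to \R$, consider the slabs and multiplicity function
\begin{equation*}
 S_w := \{u \in B : |u \cdot w - c(w)| < 5\delta\}, \qquad K(u) := \delta^{-1}\big|\{w \in B : u \in S_w\}\big|.
\end{equation*}

\begin{lemma}\label{lem: slabs}
Uniformly in the function $c$, we have $\int_B K^d \lesssim L$.
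\end{lemma}

\begin{proof}
For $0 \leq k \leq d$, let $I_k$ be the supremum of $\int_{\Pi \cap B} K^k \,\ud\cH^k$ over all affine $k$-planes $\Pi \subseteq \R^d$. Thus $I_0 = 1$ (we read $K^0$ as $1$), and $I_d$ is the integral to be estimated.

Let $k \geq 1$, and fix a $k$-plane $\Pi$, parallel to the linear subspace $E$. Expanding one factor of $K$,
\begin{equation}\label{eq: expand}
 \int_{\Pi \cap B} K^k \,\ud\cH^k = \int_B \Big(\frac{1}{\delta}\int_{\Pi \cap S_w} K^{k-1} \,\ud\cH^k\Big) \,\ud w.
\end{equation}
Let $z$ be the orthogonal projection of $w$ onto $E$, which is non-zero for almost every $w$. Foliate $\Pi$ by the $(k-1)$-planes $\Pi_s := \{u \in \Pi : u \cdot z/|z| = s\}$. On $\Pi_s$, the function $u \cdot w$ equals $|z|s$ plus a constant independent of $s$. Hence $\Pi_s$ meets $S_w$ only for $s$ in an interval of length at most $\min\{12, 10\delta/|z|\}$. The integral of $K^{k-1}$ over each $\Pi_s \cap B$ is at most $I_{k-1}$, so the bracket in \eqref{eq: expand} is at most $12 I_{k-1}\min\{\delta^{-1}, |z|^{-1}\}$. Integrating in $w$ and taking the supremum over $\Pi$, we obtain
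\begin{equation}\label{eq: recursion}
 I_k \lesssim I_{k-1} \int_{\{z \in \R^k : |z| < 6\}} \min\{\delta^{-1}, |z|^{-1}\} \,\ud z.
\end{equation}
The last integral is $O(L)$ for $k = 1$ and $O(1)$ for $k \geq 2$. Therefore $I_d \lesssim L$.
\end{proof}

\subsection{Concluding the proof of Proposition~\ref{prop: multiplicity}}
It remains to pass from annuli to slabs.

\begin{proof}[Proof (of Proposition~\ref{prop: multiplicity})]
After a horizontal translation, we may take $v = 0$. Suppose that $(u,t) \in \R^d \times \R$ lies in $A_0 \cap A_w$. By \eqref{eq: annulus}, we have $u, w \in B$ and
\begin{equation}\label{eq: two spheres}
 \big||u|^2 + t^2 - r(0)^2\big| < 5\delta, \qquad \big||u-w|^2 + t^2 - r(w)^2\big| < 5\delta.
\end{equation}
Subtracting eliminates $t$, and shows that $u \in S_w$ for the choice
\begin{equation*}
 c(w) := \tfrac12\big(|w|^2 + r(0)^2 - r(w)^2\big).
\end{equation*}
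Consequently, $N(u,t) \leq K(u)$ for all $(u,t) \in A_0$.

Now fix $u$. If $(u,t) \in A_0$, then $u \in B$, $|t| > \frac{1}{2n}$, and the first inequality in \eqref{eq: two spheres} confines $t^2$ to an interval of length $10\delta$. The set of such $t$ therefore has measure at most $20n\delta$. By Fubini's theorem and Lemma~\ref{lem: slabs},
\begin{equation*}
 \frac{1}{\delta}\int_{A_0} (1+N)^d \leq 20n \int_B (1+K)^d \lesssim L. \qedhere
\end{equation*}
\end{proof}

This completes the proof of Theorem~\ref{thm: main}, and hence of Theorem~\ref{thm: HJ}.

\begin{remark}\label{rmk: sharp}
A truncation of Stein's standard example shows that the exponent $1/n$ is optimal at $p = p_n$. Let $f(y) := |y|^{-d}$ for $\delta < |y| < 1$ and $f(y) := 0$ otherwise, so that $\|f\|_{L^{p_n}(\R^n)} \sim L^{1/p_n}$. For $1 \leq |x| \leq 2$, $\delta < \rho < 1$ and $\omega \in S^{n-1}$,
\begin{equation*}
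 \big||\rho\omega - x| - |x|\big| \leq \big||\rho\omega - x|^2 - |x|^2\big| = 2\rho\,|\omega \cdot x - \rho/2|.
\end{equation*}
Thus $\rho\omega \in C^{\delta}(x,|x|)$ whenever $|\omega \cdot x - \rho/2| < \delta/(2\rho)$, and these $\omega$ form a set of surface measure $\gtrsim \delta/\rho$. Polar coordinates give $M^{\delta}f(x) \gtrsim \int_{\delta}^1 \rho^{-1}\,\ud\rho = L$ for all such $x$. Together with Theorem~\ref{thm: main}, this shows that
\begin{equation*}
 \|M^{\delta}\|_{L^{p_n}(\R^n) \to L^{p_n}(\R^n)} \sim (\log \delta^{-1})^{1/n}.
\end{equation*}
\end{remark}

\end{document}
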